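\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}{Proposition}[section]
\newtheorem{LEMME}{Lemma}[section]
\newtheorem{COROL}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{REM}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Id}{\mathbf I}
\newcommand{\dd}{\mathrm d}

\title{On a Short Proof of the Non Asymptotic Bounds\\ for the Euler Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two-sided Gaussian estimates of Lemaire and Menozzi for the density of the Euler scheme, and of the resulting bounds on the Monte Carlo error. The non degenerate and kinetic schemes are treated together. The upper estimate comes from a telescopic sum whose terms are differences of two explicit Gaussian densities. The lower estimate comes from the diagonal one, by translating the coefficients along a path and applying H\"older's inequality once. Neither a parametrix series nor a chain of balls is needed, and the exponents obtained are optimal. We also correct the dependence on the starting point in the lower deviation bound.
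\end{abstract}

\section{Introduction}

\subsection{Statement of the problem}

Let $W$ be a Brownian motion in $\R^{d'}$ and consider the equation in $\R^d$
\[
\dd X_t=\bigl(UX_t+Bb_1(t,X_t)\bigr)\dd t+B\sigma(t,X_t)\,\dd W_t,\qquad X_0=x,
\]
where $b_1$ takes values in $\R^{d'}$ and $\sigma$ in $\R^{d'}\otimes\R^{d'}$. Two situations are of interest.
\begin{itemize}
\item[(a)] The non degenerate case: $d=d'$, $U=0$, $B=\Id$.
\item[(b)] The kinetic, or Asian, case: $d=2d'$,
$U=\begin{pmatrix}0&0\\ \Id&0\end{pmatrix}$, $B=\begin{pmatrix}\Id\\0\end{pmatrix}$.
\end{itemize}
Given $T>0$ and $N\ge1$, put $\Delta=T/N$ and $t_k=k\Delta$. The Euler scheme starts from $x$ and solves
\begin{equation}\label{EUL}
\dd X^\Delta_t=\bigl(UX^\Delta_t+Bb_1(t_k,X^\Delta_{t_k})\bigr)\dd t+B\sigma(t_k,X^\Delta_{t_k})\,\dd W_t,\qquad t\in[t_k,t_{k+1}].
\end{equation}
For a payoff $F=f(T,\cdot)$ and independent copies $(X_T^\Delta)^i$ of $X_T^\Delta$, the Monte Carlo error is
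\[
E_{MC}(M,\Delta)=\frac1M\sum_{i=1}^MF\bigl((X_T^\Delta)^i\bigr)-\E_x[F(X_T^\Delta)].
\]

Following work of Malrieu and Talay \cite{MT} on logarithmic Sobolev inequalities, Lemaire and Menozzi \cite{LM} bounded the deviations of $E_{MC}$ from above and from below, uniformly in $\Delta$. They assume only a bounded drift and a uniformly elliptic, H\"older continuous diffusion matrix. Most of their work goes into two-sided Gaussian estimates for the density of \eqref{EUL}. For the upper estimate they sum the discrete parametrix series of \cite{KM,KMM}, whose kernel they control by third order Taylor expansions. For the lower one they chain local estimates along a sequence of balls. The chain visits times outside the grid, where the scheme is not Markovian, and in case (b) it requires adaptive time steps and anisotropic sets as in \cite{DM}.

Parts of this result have since been revisited. Frikha and Menozzi \cite{FM} removed the bias from the upper deviation bound when the coefficients are Lipschitz continuous. Hao, R\"ockner and Zhang \cite{HRZ} gave a short proof of the upper density estimate in case (a) for constant $\sigma$, by Duhamel's formula and an induction on the number of steps; see also Jourdain and Menozzi \cite{JM}. Frikha \cite{Fr} adapted the parametrix approach to skew diffusions. We know of no shorter proof of the two-sided estimates under the original assumptions.

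The proof below rests on two observations.

First, one step of the scheme maps a Gaussian function to a Gaussian density which can be written down exactly. The parametrix kernel is thus the difference of two Gaussian densities with close parameters, and the mean value theorem bounds it. An induction like that of \cite{HRZ} then gives the upper estimate and the lower estimate on the diagonal. The frozen Gaussian density is essentially that of \cite{KMM,LM}, and the idea of stopping the parametrix expansion at first order appears in Bass and Perkins \cite{BP}.

Second, the assumptions require no regularity in time, so they are preserved when the coefficients are translated along an \emph{arbitrary} deterministic path. Such a translation turns an off-diagonal value of the density into a diagonal value for another scheme. Up to an explicit Gaussian factor, the density is log-convex in the amplitude of the translation. A lower bound at amplitude $1$ and an upper bound at an amplitude $s>1$ therefore give a lower bound at amplitude $0$. This replaces the whole chaining argument. Deterministic shifts combined with H\"older's inequality are the basis of Wang's shift Harnack inequalities \cite{Wa}, and of their discrete time versions by Altschuler and Chewi \cite{AC}. These works compare a process with additive noise to its own translate. Here we compare three different schemes, which allows multiplicative noise with rough coefficients.

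Section \ref{NOT} fixes the notation and Section \ref{RES} states the results. Section \ref{CONC} deduces the deviation bounds from the density estimates, which are proved in Section \ref{DENS}. The only result we quote is the classical Gaussian inequality \eqref{GC}. References to statements of \cite{LM} are to the arXiv version. Its lower deviation bound cannot hold uniformly in the starting point, and Remark \ref{START} explains the correction.

\subsection{Assumptions and Notations}\label{NOT}

The coefficients are Borel functions, and $a=\sigma\sigma^*$. We work under the assumptions of \cite{LM}: for some $\lambda_0\ge1$, $L_0>0$, $\eta>0$ and all $t,z,z'$,
\begin{itemize}
\item[\bf(UE)] $\lambda_0^{-1}\Id\le a(t,z)\le\lambda_0\Id$;
\item[\bf(SB)] $|b_1(t,z)|\le L_0$ and $\|a(t,z)-a(t,z')\|\le L_0|z-z'|^\eta$.
\end{itemize}
Here $\|\cdot\|$ is the operator norm. We may take $\eta\le1$, since otherwise $a$ is constant in space. Constants denoted by $C,C_1,\dots$ depend only on $d,\lambda_0,L_0,\eta,T$ and on the parameter $\lambda$ or $c$ of Theorem \ref{ARONSON}.

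The lower deviation bound involves a growth condition, with parameters $\rho_0,\beta>0$.
\begin{itemize}
\item[$(\mathbf G_{\rho_0,\beta})$] There is a Borel set $A\subset S^{d-1}$ with $|A|>0$ such that $F(\rho e)-F(\rho_0e)\ge\beta(\rho-\rho_0)$ for all $e\in A$ and $\rho\ge\rho_0$.
\end{itemize}
Here $|A|$ is the surface measure of $A$, or its cardinality if $d=1$.

Write $g_\Sigma$ for the centered Gaussian density with covariance $\Sigma$, and set
\[
R_t=e^{tU}=\Id+tU,\qquad Q_t=\int_0^tR_sBB^*R_s^*\,\dd s,\qquad
|w|_t^2=\langle Q_t^{-1}w,w\rangle,\qquad D_t=(\det Q_t)^{1/2}.
\]
In case (a), $Q_t=t\Id$. In case (b), with $w=(w_1,w_2)\in\R^{d'}\times\R^{d'}$,
\begin{equation}\label{NORM}
Q_t=\begin{pmatrix}t\Id&\frac{t^2}2\Id\\[2pt] \frac{t^2}2\Id&\frac{t^3}3\Id\end{pmatrix},\qquad
|w|_t^2=\frac{|w_1|^2}t+\frac{12\,|w_2-\frac t2w_1|^2}{t^3},\qquad
D_t=\Bigl(\frac{t^2}{2\sqrt3}\Bigr)^{d/2}.
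\end{equation}
Our reference kernels are
\[
q_\lambda(t,x,y)=g_{\lambda Q_t}(y-R_tx)=(2\pi\lambda)^{-d/2}D_t^{-1}\exp\Bigl(-\frac{|y-R_tx|_t^2}{2\lambda}\Bigr).
\]
The identity $Q_{s+t}=Q_t+R_tQ_sR_t^*$ shows that each $q_\lambda$ satisfies the Chapman--Kolmogorov equation. The kernels of \cite{LM} are $p_c=q_{\nu/c}$, where $\nu=1$ in case (a) and $\nu=2$ in case (b). Finally, the extreme eigenvalues of $Q_T^{-1}$ are $\nu\ell_\pm/T$, with
\begin{equation}\label{ELL}
\ell_\pm=1\ \text{ in case (a)},\qquad
\ell_\pm=1+\frac3{T^2}\Bigl(1\pm\sqrt{1+\frac{T^2}3+\frac{T^4}9}\,\Bigr)\ \text{ in case (b)}.
\end{equation}

\section{Results}\label{RES}

Put $a_k=a(t_k,\cdot)$ and $b_k=b_1(t_k,\cdot)$. Given $X^\Delta_{t_k}=z$, the variable $X^\Delta_{t_{k+1}}$ is Gaussian with mean $R_\Delta z+m_k(z)$ and covariance $\Sigma_k(z)$, where
\[
m_k(z)=\int_0^\Delta R_sBb_k(z)\,\dd s,\qquad \Sigma_k(z)=\int_0^\Delta R_sBa_k(z)B^*R_s^*\,\dd s .
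\]
By {\bf(UE)}, $\lambda_0^{-1}Q_\Delta\le\Sigma_k(z)\le\lambda_0Q_\Delta$. Hence, for $j<j'$, the scheme has the transition density
\begin{equation}\label{DEFP}
p^\Delta(t_j,t_{j'},x,y)=\int\prod_{k=j}^{j'-1}g_{\Sigma_k(x_k)}\bigl(x_{k+1}-R_\Delta x_k-m_k(x_k)\bigr)\,\dd x_{j+1}\cdots\dd x_{j'-1},
\end{equation}
where $x_j=x$ and $x_{j'}=y$.

\begin{THM}[Gaussian estimates for the density]\label{ARONSON}
Assume {\bf(UE)}, {\bf(SB)}. For every $\lambda>\lambda_0$ there is $C\ge1$ such that, for all $N\ge1$, $0\le j<j'\le N$ and $x,y\in\R^d$,
\begin{equation}\label{ARQ}
C^{-1}q_{1/\lambda}(t_{j'}-t_j,x,y)\le p^\Delta(t_j,t_{j'},x,y)\le Cq_\lambda(t_{j'}-t_j,x,y).
\end{equation}
Consequently, for every $c\in(0,1/(\nu\lambda_0))$ there is $C\ge1$ such that, in the same range,
\begin{gather}
C^{-1}p_{c^{-1}}(t_{j'}-t_j,x,y)\le p^\Delta(t_j,t_{j'},x,y)\le Cp_c(t_{j'}-t_j,x,y),\label{ARP}\\
p^\Delta(0,T,x,y)\ge 2C^{-1}e^{-C|x|^2}p_{c^{-1}}(T,0,y).\label{CENT}
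\end{gather}
\end{THM}

\begin{REM}
Theorem 2.1 of \cite{LM} is \eqref{ARP} for some unspecified $c$. The range $\lambda>\lambda_0$ in \eqref{ARQ} is optimal, as one sees by taking $a=\lambda_0^{\pm1}\Id$ and a nonzero constant $b_1$.
\end{REM}

To state the deviation bounds we need the constants of \cite[Theorem 2.2]{LM}, which we rewrite with the Gamma function. Set
\begin{equation}\label{KDEF}
\begin{cases}
\theta=1,\quad K=\frac12|A|\,\Gamma(d/2),& d\text{ even},\\[2pt]
\theta>1\text{ arbitrary},\quad K=\frac1\pi\arccos(\theta^{-1/2})\,|A|\,\Gamma(d/2),& d\text{ odd}.
\end{cases}
\end{equation}
Let $\Pi=\pi^{d/2}$ in case (a) and $\Pi=(\pi T\ell_+)^{d/2}$ in case (b), and let $\gamma_{c,T}(\dd y)=p_c(T,x,y)\,\dd y$.

\begin{THM}[Deviations of the Monte Carlo error]\label{MAIN}
Assume {\bf(UE)}, {\bf(SB)}, and let $c,C$ be as in \eqref{ARP}, \eqref{CENT}. Let $F$ be $1$-Lipschitz. For all $N,M\ge1$, $x\in\R^d$ and $r>0$,
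\begin{equation}\label{UP}
\P_x\bigl[|E_{MC}(M,\Delta)|\ge r+\delta\bigr]\le2e^{-Mr^2/\alpha(T)},\qquad
\frac1{\alpha(T)}=\frac{c\,\ell_-}{2T},\quad \delta=2\sqrt{\alpha(T)\log C}.
\end{equation}
If $F$ also satisfies $(\mathbf G_{\rho_0,\beta})$, then
\begin{equation}\label{LOW}
\P_x\bigl[|E_{MC}(M,\Delta)|\ge r-\bar\delta\bigr]\ge2e^{-CM|x|^2}\exp\Bigl(-\frac M{\bar\alpha(T)}\Bigl[\frac r\beta\vee\rho_0\Bigr]^2\Bigr),
\end{equation}
where, with $\underline F=\inf_{e\in S^{d-1}}F(\rho_0e)$,
\[
\bar\delta=(1+\sqrt2)\sqrt{\alpha(T)\log C}+\gamma_{c^{-1},T}(F)+\rho_0\beta-\underline F,\qquad
\frac1{\bar\alpha(T)}=\frac{\theta\ell_+}{2cT}+\frac1{\rho_0^2}\Bigl(\log\frac{C\,\Pi}K\Bigr)_+ .
\]
The factor $e^{-CM|x|^2}$ can be deleted if $C$ is replaced by $C_x=Ce^{C|x|^2}$ in $\bar\delta$ and $\bar\alpha(T)$.
\end{THM}

\begin{REM}[The starting point]\label{START}
The bound \eqref{UP} is that of \cite{LM}. The lower bound is printed there as \eqref{LOW} without the factor $e^{-CM|x|^2}$. We recover that statement exactly for $x=0$, and for every $x$ if the constant of the density estimates may depend on $x$.

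With constants independent of $x$, the printed statement is false. Take $d=M=1$, $b_1=0$, $\sigma=1$, $F(y)=y_+$, $\rho_0=\beta=1$ and $A=\{1\}$. Then $\bar\delta$ is bounded on $\{x\le0\}$, so we can fix $r$ with $r-\bar\delta\ge1$ for all $x\le0$. For $x$ negative enough, $\E_x[F(X_T^\Delta)]<1$, and the left side of \eqref{LOW} is at most $\P[x+W_T\ge1]\le e^{-x^2/(2T)}$. A Gaussian factor in $x$ is therefore necessary. The dependence on $x$ is present in the constant $\bar\Lambda$ of \cite[Proposition 3.3]{LM}, and is lost when that proposition is applied.
\end{REM}

In case (b), one may prefer to give both components the same time scale, as in \cite[Corollary 2.1]{LM}.

\begin{COROL}\label{ASIAN}
In case (b), let $F(y)=G(y_1,y_2/T)$ with $G$ $1$-Lipschitz. Then \eqref{UP} holds with $1/\alpha(T)=(4-\sqrt{13})\,c/(2T)$.
\end{COROL}

Theorem \ref{MAIN} and Corollary \ref{ASIAN} are proved in Section \ref{PROOFMAIN}, and Theorem \ref{ARONSON} in Section \ref{PROOFAR}.

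\section{Concentration and Monte Carlo bounds}\label{CONC}

This section follows the reasoning of \cite[Section 3]{LM}, with some shortcuts. Jensen's inequality replaces the entropy and Wasserstein estimates, and independence replaces the tensorization of the logarithmic Sobolev inequality.

\subsection{Upper bound}

Let $\gamma$ be a Gaussian measure on $\R^d$ with covariance $\Sigma$, and put $\alpha=2\|\Sigma\|$. The Gaussian concentration inequality \cite[Theorem 5.5]{BLM} states that, for every $1$-Lipschitz $F$,
\begin{equation}\label{GC}
\gamma\bigl(e^{s(F-\gamma(F))}\bigr)\le e^{\alpha s^2/4},\qquad s\in\R.
\end{equation}

\begin{PROP}\label{PUP}
Let $Y^1,\dots,Y^M$ be independent with common law $\mu\le\kappa\gamma$, and let $F$ be $1$-Lipschitz. Put $\varepsilon=\sqrt{\alpha\log\kappa}$. Then $|\mu(F)-\gamma(F)|\le\varepsilon$ and, for $r>0$,
\[
\P\Bigl[\Bigl|\frac1M\sum_{i=1}^MF(Y^i)-\mu(F)\Bigr|\ge r+2\varepsilon\Bigr]\le2e^{-Mr^2/\alpha}.
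\]
\end{PROP}

\begin{proof}
By \eqref{GC}, $\mu(e^{s(F-\gamma(F))})\le e^{\varepsilon^2/\alpha+\alpha s^2/4}$. Jensen's inequality gives $s(\mu(F)-\gamma(F))\le\varepsilon^2/\alpha+\alpha s^2/4$ for all real $s$, which is the first claim. Markov's inequality with $s=\pm2(r+\varepsilon)/\alpha$ gives
\[
\P\Bigl[\Bigl|\frac1M\sum_{i=1}^MF(Y^i)-\gamma(F)\Bigr|\ge r+\varepsilon\Bigr]\le2e^{M(\varepsilon^2-(r+\varepsilon)^2)/\alpha}\le2e^{-Mr^2/\alpha}.
\]
Together with the first claim, this proves the second.
\end{proof}

\subsection{Lower bound}

For $\rho>0$, let $\mathcal C_\rho=\{y:|y|\ge\rho,\ y/|y|\in A\}$.

\begin{PROP}\label{PLOW}
For $\Lambda,\rho>0$ and $\theta,K$ as in \eqref{KDEF},
\[
\int_{\mathcal C_\rho}e^{-\Lambda|y|^2}\dd y\ge K\Lambda^{-d/2}e^{-\theta\Lambda\rho^2}.
\]
\end{PROP}

\begin{proof}
The integral equals $|A|\Lambda^{-d/2}\int_u^\infty s^{d-1}e^{-s^2}\dd s$, with $u=\rho\sqrt\Lambda$. If $d\ge2$,
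\[
\int_u^\infty s^{d-1}e^{-s^2}\dd s=\frac{e^{-u^2}}2\int_0^\infty(u^2+v)^{d/2-1}e^{-v}\dd v\ge\frac{\Gamma(d/2)}2e^{-u^2}.
\]
This suffices, since $\theta\ge1$ and $\arccos(\theta^{-1/2})\le\pi/2$. If $d=1$, put $\vartheta=\arccos(\theta^{-1/2})$. The half-plane $\{z\in\R^2:z_1\ge u\}$ contains $\{|z|\ge u\sqrt\theta,\ |\arg z|\le\vartheta\}$. Integrating $e^{-|z|^2}$ over both sets gives $\sqrt\pi\int_u^\infty e^{-s^2}\dd s\ge\vartheta e^{-\theta u^2}$, as required.
\end{proof}

\subsection{Proofs of Theorem \ref{MAIN} and Corollary \ref{ASIAN}}\label{PROOFMAIN}

Let $\mu$ be the law of $X_T^\Delta$ under $\P_x$.

\medskip\noindent\emph{Proof of \eqref{UP}.}
By \eqref{ARP}, $\mu\le C\gamma_{c,T}$. The covariance $(\nu/c)Q_T$ of $\gamma_{c,T}$ has norm $T/(c\ell_-)=\alpha(T)/2$, so Proposition \ref{PUP} applies. \qed

\medskip\noindent\emph{Proof of \eqref{LOW}.}
By \eqref{ARP} we also have $\gamma_{c^{-1},T}\le C^2\gamma_{c,T}$. Two applications of the first claim of Proposition \ref{PUP} give
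\[
\mu(F)\le\gamma_{c^{-1},T}(F)+(1+\sqrt2)\sqrt{\alpha(T)\log C}.
\]
Put $\rho=(r/\beta)\vee\rho_0$. On $\mathcal C_\rho$ the growth condition gives $F\ge\underline F+r-\beta\rho_0$, hence $F-\mu(F)\ge r-\bar\delta$. The probability in \eqref{LOW} is thus at least $\mu(\mathcal C_\rho)^M$.

Next, $p_{c^{-1}}(T,0,y)\ge Z^{-1}e^{-\Lambda|y|^2}$ with $\Lambda=\ell_+/(2cT)$ and $Z=(2\pi\nu c)^{d/2}D_T$. The product $Z\Lambda^{d/2}$ equals $\Pi$ in case (a) and $3^{-d/4}\Pi$ in case (b). By \eqref{CENT} and Proposition \ref{PLOW},
\[
\mu(\mathcal C_\rho)\ge2e^{-C|x|^2}\frac K{C\,\Pi}\,e^{-\theta\Lambda\rho^2}\ge2e^{-C|x|^2}e^{-\rho^2/\bar\alpha(T)},
\]
where the last step uses $\rho\ge\rho_0$. Raising this to the power $M$ proves \eqref{LOW}.

For the last assertion of the theorem, note that \eqref{ARP} remains true with $C_x$ in place of $C$, while \eqref{CENT} reads $p^\Delta(0,T,x,\cdot)\ge2C_x^{-1}p_{c^{-1}}(T,0,\cdot)$. The same proof then applies with no extra factor. \qed

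\medskip\noindent\emph{Proof of Corollary \ref{ASIAN}.}
The image of $\gamma_{c,T}$ under $y\mapsto(y_1,y_2/T)$ has covariance $(2T/c)Q_1$. By \eqref{ELL} at time $1$, its norm is $T/(c(4-\sqrt{13}))$. Apply Proposition \ref{PUP} to the image measures. \qed

\section{Gaussian bounds for the densities of the schemes}\label{DENS}

The density \eqref{DEFP} depends only on $\Delta$ and on the sequence $(a_k,b_k)$. By a \emph{scheme} we now mean any step $\Delta>0$ and any sequence $(a_k,b_k)_{0\le k<n}$, with $n\Delta\le T$, of Borel functions satisfying {\bf(UE)}, {\bf(SB)} with the given $\lambda_0,L_0,\eta$. All estimates below are uniform over schemes. A block of consecutive steps of a scheme is again a scheme, so it is enough to study $p^\Delta(0,t,x,y)$ for $t=t_n$.

Throughout, $\lambda>\lambda_0$ is fixed and $\tau_k=t-t_k$.

\subsection{Duhamel representation of the densities}

Fix $y$. At step $k$ we freeze the diffusion matrix at the point $y_k=R_{-\tau_k}y$. Put $V_n=0$ and, for $0\le k<n$ and $z\in\R^d$,
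\begin{align*}
V_k&=V_{k+1}+R_{\tau_{k+1}}\Sigma_k(y_k)R_{\tau_{k+1}}^*,&
\widetilde p_k(z)&=g_{V_k}(y-R_{\tau_k}z),\\
V_k'(z)&=V_{k+1}+R_{\tau_{k+1}}\Sigma_k(z)R_{\tau_{k+1}}^*,&
\widehat p_k(z)&=g_{V_k'(z)}\bigl(y-R_{\tau_k}z-R_{\tau_{k+1}}m_k(z)\bigr).
\end{align*}
Since $R_{\tau_{k+1}}\Sigma_k(z)R_{\tau_{k+1}}^*=\int_{\tau_{k+1}}^{\tau_k}R_sBa_k(z)B^*R_s^*\,\dd s$, assumption {\bf(UE)} gives
\begin{equation}\label{ELLV}
\lambda_0^{-1}Q_{\tau_k}\le V_k,\,V_k'(z)\le\lambda_0Q_{\tau_k}.
\end{equation}
Means and covariances add under convolution, so
\[
\widehat p_k(z)=\E\bigl[\widetilde p_{k+1}(X^\Delta_{t_{k+1}})\,\big|\,X^\Delta_{t_k}=z\bigr]\quad(k<n-1),\qquad
\widehat p_{n-1}(z)=p^\Delta(t_{n-1},t,z,y).
\]
The following sum is therefore telescopic:
\begin{equation}\label{DUH}
p^\Delta(0,t,x,y)-\widetilde p_0(x)=\sum_{k=0}^{n-1}\E_x\bigl[(\widehat p_k-\widetilde p_k)(X^\Delta_{t_k})\bigr].
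\end{equation}
Its terms are controlled by the next lemma, which is proved in Section \ref{TECH}.

\begin{LEMME}\label{KER}
There is $C_1\ge1$ such that, for $0\le k<n$ and all $z,y$,
\[
\widetilde p_k(z)\le C_1q_\lambda(\tau_k,z,y),\qquad
|\widehat p_k(z)-\widetilde p_k(z)|\le C_1\Delta\,\tau_k^{\eta/2-1}q_\lambda(\tau_k,z,y).
\]
\end{LEMME}

\subsection{Proof of Theorem \ref{ARONSON}}\label{PROOFAR}

\noindent\emph{Upper bound.}
Choose $\omega>0$ such that $2C_1\int_0^\infty s^{\eta/2-1}e^{-\omega s}\dd s\le1$. We show by induction on $n$ that
\begin{equation}\label{IND}
p^\Delta(0,t_n,x,y)\le2C_1e^{\omega t_n}q_\lambda(t_n,x,y).
\end{equation}
The induction hypothesis and the Chapman--Kolmogorov equation give, for $1\le k<n$,
\[
\E_x[q_\lambda(\tau_k,X^\Delta_{t_k},y)]\le2C_1e^{\omega t_k}q_\lambda(t,x,y).
\]
This is trivially true for $k=0$, the only case needed when $n=1$. We insert Lemma \ref{KER} in \eqref{DUH} and bound the Riemann sum of a decreasing function by its integral:
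\begin{equation}\label{ERR}
|p^\Delta(0,t,x,y)-\widetilde p_0(x)|\le2C_1^2e^{\omega t}q_\lambda(t,x,y)\int_0^ts^{\eta/2-1}e^{-\omega s}\dd s.
\end{equation}
The right side is at most $C_1e^{\omega t}q_\lambda(t,x,y)$, and $\widetilde p_0(x)\le C_1q_\lambda(t,x,y)$. This proves \eqref{IND}, hence the upper bound in \eqref{ARQ}. In particular, every scheme satisfies
\begin{equation}\label{SUP}
p^\Delta(0,t,x,y)\le C_2D_t^{-1}\qquad\text{for all }x,y.
\end{equation}

\medskip\noindent\emph{Lower bound on the diagonal.}
Take $y=R_tx$. By \eqref{ELLV}, $\widetilde p_0(x)=g_{V_0}(0)\ge(2\pi\lambda_0)^{-d/2}D_t^{-1}$, while the right side of \eqref{ERR} is at most $Ct^{\eta/2}D_t^{-1}$. Hence there are constants $T_0,\kappa>0$ such that every scheme satisfies
\begin{equation}\label{DIAG}
p^\Delta(0,t,x,R_tx)\ge\kappa D_t^{-1}
\end{equation}
whenever $t\le T_0$. After decreasing $\kappa$, this also holds for $n=1$ and any $\Delta\le T$. Indeed, the left side is then $g_{\Sigma_0(x)}(m_0(x))$, and $|m_0(x)|_\Delta\le2L_0\sqrt T$ by \eqref{GEO} below.

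\medskip\noindent\emph{Lower bound off the diagonal.}
Assume that $t\le T_0$ or $n=1$. Let $x,y$ be arbitrary, and put $w=y-R_tx$ and $v=Q_t^{-1}w$. We use the path of least energy from $0$ to $w$,
\[
\varphi_k=Q_{t_k}R_{\tau_k}^*v,\qquad \varphi_0=0,\quad\varphi_n=w.
\]
Since $Q_{t_{k+1}}=Q_\Delta+R_\Delta Q_{t_k}R_\Delta^*$, its increments are $h_k:=\varphi_{k+1}-R_\Delta\varphi_k=Q_\Delta R_{\tau_{k+1}}^*v$. Therefore
\begin{equation}\label{ENERGY}
\sum_{k=0}^{n-1}|h_k|_\Delta^2=\sum_{k=0}^{n-1}\langle R_{\tau_{k+1}}Q_\Delta R_{\tau_{k+1}}^*v,v\rangle=\langle Q_tv,v\rangle=|w|_t^2 .
\end{equation}
For $s\in\R$, with $x_0=x$ and $x_n=y$, define
\[
\Psi(s)=\int\prod_{k=0}^{n-1}g_{\Sigma_k(x_k)}\bigl(x_{k+1}-R_\Delta x_k-m_k(x_k)-sh_k\bigr)\,\dd x_1\cdots\dd x_{n-1}.
\]
Thus $\Psi(0)=p^\Delta(0,t,x,y)$.

The substitution $x_k=z_k+s\varphi_k$ removes the terms $sh_k$. It shows that $\Psi(s)$ is the transition density from $x$ to $y-sw$ associated with the coefficients
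\[
a_k(\cdot+s\varphi_k),\qquad b_k(\cdot+s\varphi_k),\qquad 0\le k<n.
\]
These satisfy {\bf(UE)}, {\bf(SB)} with the same constants, however large $s$ and $w$ are. Since $y-w=R_tx$, the bounds \eqref{SUP} and \eqref{DIAG} give
\begin{equation}\label{TWO}
\Psi(s)\le C_2D_t^{-1}\quad\text{for all }s,\qquad\Psi(1)\ge\kappa D_t^{-1}.
\end{equation}

Now return to the variables $x_k$. The logarithm of the integrand of $\Psi$ is a quadratic polynomial in $s$. By \eqref{ENERGY}, its second derivative is
\[
-\sum_{k=0}^{n-1}\langle\Sigma_k(x_k)^{-1}h_k,h_k\rangle\ge-\lambda_0|w|_t^2 .
\]
So $\Phi(s)=e^{\lambda_0s^2|w|_t^2/2}\Psi(s)$ is an integral of log-convex functions of $s$. For $s>1$, H\"older's inequality yields $\Phi(1)\le\Phi(0)^{1-1/s}\Phi(s)^{1/s}$, that is,
\[
\Psi(0)\ge\Bigl(\frac{\Psi(1)^s}{\Psi(s)}\Bigr)^{1/(s-1)}e^{-s\lambda_0|w|_t^2/2}.
\]
Taking $s=\lambda/\lambda_0$ and using \eqref{TWO}, we obtain
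\begin{equation}\label{SHORT}
p^\Delta(0,t,x,y)\ge\Bigl(\frac{\kappa^s}{C_2}\Bigr)^{1/(s-1)}D_t^{-1}e^{-\lambda|w|_t^2/2}\ge C_3^{-1}q_{1/\lambda}(t,x,y)
\end{equation}
for a constant $C_3\ge1$.

\medskip\noindent\emph{Conclusion.}
For a general $t\le T$, group the steps into blocks of $n_0=\max(1,\lfloor T_0/\Delta\rfloor)$ steps, the last block being possibly shorter. Each block has duration at most $T_0$ or is a single step, so \eqref{SHORT} applies to it. Since $n_0\Delta\ge T_0/2$, there are at most $1+2T/T_0$ blocks. The Chapman--Kolmogorov equation gives the lower bound in \eqref{ARQ} with the constant $C_3^{1+2T/T_0}$.

Finally, let $c<1/(\nu\lambda_0)$ and choose $\lambda\in(\lambda_0,1/(\nu c))$. We have $p_c=q_{\nu/c}$ and $p_{c^{-1}}=q_{\nu c}$, with $\lambda<\nu/c$ and $\nu c<1/\lambda$. As $q_{\lambda'}\le(\lambda''/\lambda')^{d/2}q_{\lambda''}$ for $\lambda'\le\lambda''$, \eqref{ARQ} implies \eqref{ARP}. Young's inequality gives $\lambda|y-R_Tx|_T^2\le(\nu c)^{-1}|y|_T^2+C|x|^2$, so \eqref{ARQ} also implies \eqref{CENT} once $C$ is large enough. \qed

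\subsection{Proof of the technical Lemma \ref{KER}}\label{TECH}

The first bound follows from \eqref{ELLV}. For the second, we note that for $0<\tau\le T$, $0\le s\le\tau$, $u\in\R^{d'}$ and $w\in\R^d$,
\begin{equation}\label{GEO}
|R_sBu|_\tau\le\frac{2|u|}{\sqrt\tau},\qquad|R_{-\tau}w|\le(1+T)\sqrt\tau\,|w|_\tau .
\end{equation}
This is clear in case (a). In case (b) it is read off \eqref{NORM}. Indeed, $R_sBu=(u,su)$ and $12(s-\tau/2)^2\le3\tau^2$. Moreover $R_{-\tau}w=(w_1,w_2-\tau w_1)$, with $|w_1|\le\tau^{1/2}|w|_\tau$ and $|w_2-\tau w_1|\le(12^{-1/2}+\frac12)\tau^{3/2}|w|_\tau$.

Write $\tau=\tau_k$ and normalize by $P=Q_\tau^{-1/2}$:
\[
\xi=P(y-R_\tau z),\qquad S=PV_kP,\qquad S'=PV_k'(z)P,\qquad \zeta=PR_{\tau_{k+1}}m_k(z).
\]
Then
\[
\widehat p_k(z)-\widetilde p_k(z)=D_\tau^{-1}\bigl(g_{S'}(\xi-\zeta)-g_S(\xi)\bigr),\qquad q_\lambda(\tau,z,y)=D_\tau^{-1}g_{\lambda\Id}(\xi).
\]
With $J_s=PR_sB$ we have
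\[
S'-S=\int_{\tau-\Delta}^\tau J_s\bigl(a_k(z)-a_k(y_k)\bigr)J_s^*\,\dd s,\qquad\zeta=\int_{\tau-\Delta}^\tau J_sb_k(z)\,\dd s.
\]
By \eqref{GEO}, $\|J_s\|\le2/\sqrt\tau$ and $|y_k-z|=|R_{-\tau}(y-R_\tau z)|\le(1+T)\sqrt\tau\,|\xi|$. Hence {\bf(SB)} and $\eta\le1$ give
\begin{equation}\label{SMALL}
|\zeta|\le\frac{2L_0\Delta}{\sqrt\tau}\le2L_0\sqrt T,\qquad\|S'-S\|+|\zeta|\le C\Delta\,\tau^{\eta/2-1}(1+|\xi|).
\end{equation}

For $u\in[0,1]$, put $S_u=S+u(S'-S)$ and $\xi_u=\xi-u\zeta$. By \eqref{ELLV}, $\lambda_0^{-1}\Id\le S_u\le\lambda_0\Id$. Thus
\[
g_{S_u}(\xi_u)\le C\exp\Bigl(-\frac{(|\xi|-2L_0\sqrt T)_+^2}{2\lambda_0}\Bigr),
\]
and, by \eqref{SMALL}, the logarithmic derivative
\[
\partial_u\log g_{S_u}(\xi_u)=-\tfrac12\operatorname{Tr}\bigl(S_u^{-1}(S'-S)\bigr)+\tfrac12\bigl\langle(S'-S)S_u^{-1}\xi_u,S_u^{-1}\xi_u\bigr\rangle+\langle S_u^{-1}\xi_u,\zeta\rangle
\]
is at most $C\Delta\,\tau^{\eta/2-1}(1+|\xi|)^3$ in absolute value. Since $\lambda>\lambda_0$, the product of these two bounds is at most $C\Delta\,\tau^{\eta/2-1}g_{\lambda\Id}(\xi)$. Integrating over $u\in[0,1]$ proves the lemma. \qed

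\end{document}
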